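\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathfrak f}
\newcommand{\ka}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\te}{\mathfrak t}
\newcommand{\ah}{\mathfrak a}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gS}{\EuScript S}
\newcommand{\gU}{\EuScript U}
\newcommand{\gP}{\EuScript P}
\newcommand{\ca}{\mathcal A}
\newcommand{\cz}{\mathcal Z}
\newcommand{\BC}{\mathbb C}
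\newcommand{\vac}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{tr.deg}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Near-derivations and enveloping algebras]
{Near-derivations and commutative subalgebras of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova attach a Poisson-commutative subalgebra $\cz_D\subset\gS(\q)$ to each near-derivation $D$ of a Lie algebra $\q$. We prove that {\bf (1)} if $\q$ is reductive, then $\cz_D$ lifts to a commutative subalgebra of the enveloping algebra $\gU(\q)$. The same is true for any pencil of Lie brackets with a reductive generic member, and in the enveloping algebra of every member of the pencil. We also prove that {\bf (2)} the statement fails for general $\q$, by constructing an explicit semisimple near-derivation for which $\cz_D$ does not lift. As a consequence, the Feigin--Frenkel theorem on Segal--Sugawara vectors does not extend to all finite-dimensional Lie algebras.
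\end{abstract}
\maketitle

\section{Introduction}
The purpose of this article is to carry the main theorem of Panyushev and Yakimova on near-derivations~\cite{near} from symmetric algebras to enveloping algebras. The ground field is $\BC$.

Let $\q$ be a finite-dimensional Lie algebra. For $D\in\gl(\q)$, put
\[
 [x,y]'_D=D[x,y]-[Dx,y]-[x,Dy],
\]
and let $[\ ,\,]''_D$ be obtained from $[\ ,\,]'_D$ in the same way. Then $D$ is a {\it near-derivation} if $[\ ,\,]''_D$ lies in the plane $\gP$ spanned by $[\ ,\,]$ and $[\ ,\,]'_D$. Extend $D$ to a derivation $\widehat D$ of the ring $\gS(\q)$. Let $\cz_D$ be the algebra generated by all $\widehat D^nF$ with $n\ge0$ and $F\in\gS(\q)^\q$. By~\cite[Theorem~4.1]{near}, $\gP$ is a {\it pencil}, i.e., it consists of Lie brackets, and $\cz_D$ is Poisson-commutative. We study a stronger property, which originates in Vinberg's work~\cite{vi90}. Let $\mathcal C\subset\gS(\q)$ be a graded subalgebra.

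\textbullet\ \ We say that $\mathcal C$ {\it lifts} to $\gU(\q)$ if $\mathcal C\subset\gr\ca$ for a commutative subalgebra $\ca\subset\gU(\q)$.

\textbullet\ \ If moreover $\mathcal C=\gr\ca$, then $\ca$ is a {\it quantisation} of $\mathcal C$.

\noindent
An algebra that lifts is Poisson-commutative. If it is also a polynomial ring, then it has a quantisation, generated by commuting lifts of homogeneous free generators.

A Lie algebra $\f$ is the {\it generic member} of a pencil if all brackets outside finitely many lines define Lie algebras isomorphic to $\f$. In this case, $\cz_\times$ denotes the algebra generated by the Poisson centres of the members isomorphic to $\f$.

\begin{thmA}
Let $\g$ be a reductive Lie algebra.
\begin{itemize}
\item[\sf (i)] For every near-derivation $D$ of $\g$, the algebra $\cz_D$ lifts to $\gU(\g)$.
\item[\sf (ii)] More generally, let $\gP$ be any pencil with generic member $\g$, and let $\q$ be any nonzero member of $\gP$. Then $\cz_\times$ lifts to $\gU(\q)$.
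\end{itemize}
\end{thmA}

Part {\sf (ii)} imposes no condition on second derived operations. It applies to every Nijenhuis operator on $\g$ and, if $\g$ is semisimple, to every Lie bracket compatible with that of $\g$. Since the theorem of \cite{near} holds for all Lie algebras, one would like to drop reductivity as well. This is impossible.

\begin{thmB}
There is an algebraic Lie algebra $\q$ of dimension $192$ with a semisimple near-derivation $D$ such that $\cz_D$ does not lift to $\gU(\q)$.
\end{thmB}

Lifts have been constructed before for particular pencils. The Mishchenko--Fomenko subalgebras are treated in \cite{r06,fft}, and those of certain centralisers in \cite{ap}. The pencils attached to a cyclic permutation of simple summands \cite{period} and to quotients of $\g[t]$ \cite{ya} lead to the Gaudin algebras of \cite{ffr}. Periodic automorphisms lead to the cyclotomic Gaudin algebras of \cite{vy}. Pencils are related to decompositions of loop algebras and to non-skew-symmetric $r$-matrices, see \cite{gs,pan}. For such $r$-matrices, commuting {\it quadratic} Hamiltonians are due to Skrypnyk \cite{sk}, see also \cite[Sect.\,5]{ams}.

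Our proof of Theorem~A follows the method of Feigin--Frenkel--Reshetikhin \cite{ffr} and Beilinson--Drinfeld \cite{bd}, and it rests on the Feigin--Frenkel theorem \cite{ff}. The additional point is that the pencil itself carries a cocycle of critical level, also at its degenerate members. Hence nothing has to be known about those members. We do not prove that $\cz_D$ has a quantisation for every near-derivation of $\g$; in general we obtain only the inclusion $\cz_D\subset\gr\ca$. Near-derivations of $\gS(\g)$ that do not come from $\gl(\g)$ are not considered.

Section~\ref{sect:SS} recalls Segal--Sugawara vectors. Theorem~A is proved in Section~\ref{sect:main}. It is applied to examples in Section~\ref{sect:ex}, where we also find the transcendence degree of $\cz_D$ for the quasi-derivations $(\ad e)^2$ of \cite{near}. Section~\ref{sect:counter} contains the proof of Theorem~B.

{\it\bfseries Notation.} We write $\dotplus$ for direct sums of Lie algebras and $\varpi:\gS(\q)\to\gU(\q)$ for the symmetrisation map. A {\it lift} of a homogeneous $F\in\gS(\q)$ is an element of $\gU(\q)$ with symbol $F$.

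\section{Segal--Sugawara vectors}\label{sect:SS}
Let $\f$ be a finite-dimensional Lie algebra with Killing form $\kappa$. Let $\widehat\f=\f((\tau))\oplus\BC K$ be the central extension given by the cocycle
\[
 c(x,y)=-\tfrac12\Res_{\tau=0}\kappa(x',y)\,d\tau .
\]
The {\it vacuum module} $M(\f)$ is induced from the line $\BC\vac$, where $\f[[\tau]]\vac=0$ and $K\vac=\vac$. As a filtered space, it is $\gU(\tau^{-1}\f[\tau^{-1}])$. Its $\f[[\tau]]$-invariants are called {\it Segal--Sugawara vectors}. They form the centre of the vertex algebra $M(\f)$. This centre is isomorphic to $\End_{\widehat\f}M(\f)$, and the latter algebra is therefore commutative, see \cite[Sect.\,3.3]{fr}.

\begin{df}
A homogeneous $F\in\gS(\f)^\f$ is {\it critical} if its image under $x\mapsto x\tau^{-1}$ is the symbol of a Segal--Sugawara vector.
\end{df}

\begin{thm}[Feigin--Frenkel \cite{ff,fr}]\label{thm:FF}
If $\g$ is reductive, then every homogeneous element of $\gS(\g)^\g$ is critical.
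\end{thm}

The theorem is usually stated for simple $\g$. The reductive case follows, since $M(\f_1\dotplus\f_2)=M(\f_1)\otimes M(\f_2)$ and, for abelian $\f$, every vector of $M(\f)$ is a Segal--Sugawara vector. In low degrees no assumption on $\f$ is needed.

\begin{lm}\label{lm:quadr}
For any $\f$, the invariants of degree $1$ and $2$ are critical.
\end{lm}
\begin{proof}
The case of degree $1$ is clear. Write a quadratic invariant as $\sum_i e_i^2$ with $e_i\in\f$, and put $S=\sum_i(e_i\tau^{-1})^2\vac$. For $x\in\f$, we have $x\tau^nS=0$ if $n=0$ or $n\ge2$, and
\[
 x\tau S=\textstyle\sum_i\bigl([[x,e_i],e_i]-\kappa(x,e_i)e_i\bigr)\tau^{-1}\vac .
\]
By invariance, the map $y\mapsto\sum_i\bigl(\xi([y,e_i])e_i+\xi(e_i)[y,e_i]\bigr)$ is zero for each $\xi\in\f^*$. Composing it with $\ad x$ and taking the trace gives $x\tau S=0$.
\end{proof}

\section{Pencils of Lie brackets and commutative subalgebras}\label{sect:main}
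Let $\gP$ be a pencil on a finite-dimensional space $V$. We assume that it has a generic member $\f$, which need not be reductive. Fix a nonzero member $\q=(V,[\ ,\,]_0)$, and complete $[\ ,\,]_0$ to a basis of $\gP$ by a generic bracket $[\ ,\,]_\infty$. Set
\[
 [\ ,\,]_t=[\ ,\,]_0+t[\ ,\,]_\infty,\qquad \q_t=(V,[\ ,\,]_t),\qquad
 \Omega=\{u\in\BC^\times\mid\q_u\simeq\f\}.
\]

\begin{thm}\label{thm:main}
There is a commutative subalgebra $\ca\subset\gU(\q)$ such that
\begin{itemize}
\item[\sf (i)] $\gr\ca$ contains all critical invariants of $\q_u$ for all $u\in\Omega$;
\item[\sf (ii)] $\ca$ commutes with the centre of $\q_v$ for all $v\in\BC$.
\end{itemize}
\end{thm}

We begin with the local triviality of $\gP$.

\begin{lm}\label{lm:triv}
If $\q_u\simeq\f$, then there are isomorphisms $\varphi(t):\f\to\q_t$ that depend holomorphically on $t$ near $u$. The algebra $\cz_\times$ is generated by the Poisson centres of the $\q_u$ with $u\in\Omega$.
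\end{lm}
\begin{proof}
The brackets isomorphic to $\f$ form a $GL(V)$-orbit, which is smooth and locally closed. The orbit map has local holomorphic sections, and this gives $\varphi$. An invariant $F\in\gS^dV$ of $\q_u$ is the limit of the invariants $\varphi(t)\varphi(u)^{-1}F$ of $\q_t$ as $t\to u$. Hence it lies in their linear span. The same argument works at $t=\infty$. Thus finitely many lines of $\gP$ may be omitted from the definition of $\cz_\times$.
\end{proof}

We equip $V$-valued functions of $t$ with the bracket $[a,b](t)=[a(t),b(t)]_t$. Then $\ad a$ is the $\gl(V)$-valued function $t\mapsto[a(t),\,\cdot\,]_t$. For $u\in\BC$, put
\[
 L_u=V((t-u)),\qquad L_u^+=V[[t-u]],\qquad L_u^-=(t-u)^{-1}V[(t-u)^{-1}] .
\]
The pull-back of the standard cocycle of $\gl(V)((t-u))$ under $\ad$ gives a cocycle on $L_u$:
\begin{equation}\label{eq:cocycle}
 c_u(a,b)=-\tfrac12\Res_{t=u}\tr\bigl((\ad a)'\,\ad b\bigr)\,dt .
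\end{equation}
It vanishes on $L_u^+$. Let $\widehat L_u=L_u\oplus\BC K$ be the corresponding central extension. Let $M_u$ be the $\widehat L_u$-module induced from $\BC\vac_u$, where $L_u^+\vac_u=0$ and $K\vac_u=\vac_u$. For a finite set $\Sigma\subset\BC$, the space $L_\Sigma^-=\bigoplus_{u\in\Sigma}L_u^-$ consists of the rational functions that have poles only in $\Sigma$ and vanish at $\infty$.

\begin{lm}\label{lm:res}
The space $L^-_\Sigma$ is a Lie algebra, and $\sum_{u\in\Sigma}c_u$ vanishes on it.
\end{lm}
\begin{proof}
Let $a,b\in L^-_\Sigma$. Since $[\ ,\,]_t$ has degree $1$ in $t$, both $\ad a$ and $\ad b$ are regular at $\infty$. Hence $[a,b]$ vanishes at $\infty$, and $\tr((\ad a)'\ad b)=O(t^{-2})$. Now apply the residue theorem.
\end{proof}

In particular, $L_u^-$ is a subalgebra of $\widehat L_u$, and $M_u$ is a free $\gU(L_u^-)$-module with generator $\vac_u$. Set
\[
 \z_u=\{A\in\gU(L_u^-)\mid L_u^+A\vac_u=0\}.
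\]
Each $A\in\z_u$ defines an endomorphism $\Phi_A$ of $M_u$ with $\Phi_A\vac_u=A\vac_u$, and $\Phi_B\Phi_A\vac_u=AB\vac_u$. Therefore $\z_u$ is a subalgebra anti-isomorphic to $\End_{\widehat L_u}M_u$.

\begin{prop}\label{prop:two}
If $u\ne v$, then $[\z_u,\z_v]=0$ in $\gU(L^-_{\{u,v\}})$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:res}, the Laurent expansions at $u$ and $v$ define an action of $L^-_{\{u,v\}}$ on $M_u\otimes M_v$. The map $L^-_{\{u,v\}}\to L_u/L_u^+\oplus L_v/L_v^+$ is bijective. By the PBW theorem, this module is free with generator $\vac_u\otimes\vac_v$. Let $A\in\z_u$ and $B\in\z_v$. The elements of $L_u^-$ are regular at $v$, so they annihilate both $\vac_v$ and $B\vac_v$. Likewise, $L_v^-$ annihilates $\vac_u$ and $A\vac_u$. Hence
\[
 AB(\vac_u\otimes\vac_v)=A\vac_u\otimes B\vac_v=BA(\vac_u\otimes\vac_v),
\]
and so $AB=BA$.
\end{proof}

\begin{prop}\label{prop:one}
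Let $u\in\Omega$. Then $\z_u$ is commutative. If $F$ is a critical invariant of $\q_u$, then the image of $F$ under $x\mapsto x/(t-u)$ is the symbol of an element of $\z_u$.
\end{prop}
\begin{proof}
Put $\tau=t-u$. The Taylor series of $\varphi$ from Lemma~\ref{lm:triv} is an isomorphism $\f((\tau))\to L_u$ that takes $\f[[\tau]]$ onto $L_u^+$. For $x\in\f((\tau))$, we have $\ad(\varphi x)=\varphi(\ad x)\varphi^{-1}$, whence
\[
 (\ad\varphi x)'=\varphi\bigl((\ad x)'+[\varphi^{-1}\varphi',\ad x]\bigr)\varphi^{-1}.
\]
Substituting this in \eqref{eq:cocycle}, we obtain
\[
 c_u(\varphi x,\varphi y)=c(x,y)+\ell([x,y]),\quad\text{where}\quad
 \ell(x)=-\tfrac12\Res_{\tau=0}\tr(\varphi^{-1}\varphi'\ad x)\,d\tau .
\]
Thus $x\mapsto\varphi x+\ell(x)K$, $K\mapsto K$, is an isomorphism $\widehat\f\to\widehat L_u$. Since $\ell$ vanishes on $\f[[\tau]]$, it induces an isomorphism $M(\f)\to M_u$ of filtered modules. On the associated graded spaces, this isomorphism is multiplicative and takes $x\tau^{-1}$, $x\in\f$, to $\varphi(u)x/(t-u)$. Both assertions follow.
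\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $0\notin\Sigma$, then $a\mapsto a(0)$ is a homomorphism $L_\Sigma^-\to\q$. Let $\ca_u\subset\gU(\q)$ be the image of $\z_u$ for $u\ne0$, and let $\ca$ be generated by all $\ca_u$ with $u\in\Omega$. By Propositions~\ref{prop:two} and~\ref{prop:one}, $\ca$ is commutative. A critical invariant $F$ of $\q_u$ of degree $d$ gives an element of $\ca_u$ with symbol $(-u)^{-d}F$. This proves {\sf (i)}.

Let $x$ be central in $\q_v$. We may assume that $v\ne0$. The function $\ad(x/(t-v))$ is regular at $v$, which implies $x/(t-v)\in\z_v$. Hence $x\in\ca_v$, and {\sf (ii)} follows from the same two propositions.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Part {\sf (ii)} follows from Theorems~\ref{thm:FF} and~\ref{thm:main} and Lemma~\ref{lm:triv}. If $D$ is a near-derivation of $\g$, then its pencil has generic member $\g$ and $\cz_D\subset\cz_\times$, by \cite[Theorems~3.6 and~4.2]{near}. This gives {\sf (i)}.
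\end{proof}

\begin{rmk}\label{rem:crit}
Let $D$ be a near-derivation of an arbitrary $\q$, and $F$ a critical invariant of $\q$. Then $\exp(s\widehat D)F$ is a critical invariant of the member of $\gP$ obtained from $\q$ by applying $\exp(sD)$. It lies in $\gr\ca$ for a dense set of $s$, and hence for all $s$. Therefore $\widehat D^nF\in\gr\ca$ for all $n$. By Lemma~\ref{lm:quadr}, the part of $\cz_D$ generated in degrees $\le2$ always lifts.
\end{rmk}

\section{Commutative subalgebras of $\gU(\g)$: examples}\label{sect:ex}
In this section, $\ca\subset\gU(\g)$ is the algebra of Theorem~\ref{thm:main} for $\q=\g$.

\subsection{Gradings and splittings}
Theorem~A covers the periodic gradings, quasi-gradings, and splittings of \cite[Sect.\,5]{near}. For instance, let $\g=\mathfrak h\oplus\mathfrak r$ be a splitting into spherical subalgebras that have a common good generating system. Then $\cz_D$ is a polynomial ring in $\frac12(\dim\g+\rk\g)$ variables \cite[Sect.\,3]{horo}. Hence it has a quantisation.

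\subsection{Pencils beyond near-derivations}
A semisimple Lie algebra is rigid, so it is the generic member of any pencil that contains it. An example is $\mathfrak{so}_n$ with the second bracket $xay-yax$, where $a$ is an arbitrary symmetric matrix. Here Theorem~A lifts Manakov's integrals, cf.\ the Yangian constructions of \cite{no}. If $\g$ is reductive and $N\in\gl(\g)$ is a Nijenhuis operator, then
\[
 (1+tN)^{-1}[(1+tN)x,(1+tN)y]=[x,y]-t[x,y]'_N .
\]
Thus $\g$ is again the generic member, and Theorem~A{\sf (ii)} applies.

\subsection{Quasi-derivations and nilpotent elements}
Let $\g$ be simple with adjoint group $G$. If $0\ne e\in\g$ and $(\ad e)^3=0$, then $D=(\ad e)^2$ satisfies $[\ ,\,]''_D=0$. The centre of $(\g,[\ ,\,]'_D)$ is the centraliser $\g^e$, and the index of this Lie algebra is $\dim\g^e$ \cite[Theorems~7.4 and~7.6]{near}.

\begin{prop}
We have $\ca\subset\gU(\g)^{\g^e}$ and
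\[
 \trdeg\cz_D=\trdeg\gr\ca=\tfrac12\dim Ge+\rk\g .
\]
If $\g=\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$, then $\cz_D$ is a polynomial ring and has a quantisation.
\end{prop}
\begin{proof}
The inclusion is Theorem~\ref{thm:main}{\sf (ii)}. Put $l=\rk\g$, so that $\ind\g^e=l$ by \cite{cm}. By \cite[Prop.\,1.1]{my}, a Poisson-commutative subalgebra of $\gS(\g)^{\g^e}$ has transcendence degree at most $\frac12\dim Ge+l$. This applies to $\gr\ca\supset\cz_D$.

Identify $\g^*$ with $\g$, and let $F_1,\dots,F_l$ be basic invariants. Since $D$ is self-adjoint and $D^2=0$, the algebra $\cz_D$ is generated by the coefficients of the $F_i(\xi+sD\xi)$ as polynomials in $s$. For a generic $\xi$, consider the skew-symmetric forms
\[
 \pi_s(x,y)=(\pi_0+s\pi_\infty)(x,y)=\xi([x,y]+s[x,y]'_D).
\]
The form $\pi_s$ is equivalent to the Kirillov form of $\g$ at $\xi+sD\xi$. The singular set of $\g$ has codimension $3$, so these points are regular for all $s\in\BC$. Hence $\dim\ker\pi_s=l$. By Kostant's regularity criterion, the differentials at $\xi$ of the elements of $\cz_D$ span $W=\sum_{s\in\BC}\ker\pi_s$. Furthermore, $\ker\pi_\infty=\g^e$, and $\pi_0|_{\g^e}$ has corank $l$.

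The Jordan--Kronecker normal form \cite{th} of $(\pi_0,\pi_\infty)$ has $l$ Kronecker blocks. Each of them contributes $1$ to $\dim\ker\pi_\infty$ and $1$ to the above corank. All Jordan blocks belong to $s=\infty$. Each of them contributes $2$ to $\dim\ker\pi_\infty$, and also $2$ to the corank unless its size is $2$. Thus all Jordan blocks have size $2$, and the Kronecker blocks have total size $\dim Ge+l$. A Kronecker block of size $2k+1$ contributes $k+1$ to $\dim W$. Hence $\dim W=\frac12\dim Ge+l$.

For $\mathfrak{sl}_n$ and $\mathfrak{sp}_{2n}$, one can choose the $F_i$ so that their orders of vanishing $m_i$ at $e$ satisfy $\sum m_i=\frac12(\dim\g^e+l)$ \cite[Sect.\,4]{ppy}. The image of $D$ is the component of degree $2$ of the $\mathbb Z$-grading attached to $e$, so it lies in $\overline{Ge}$. Therefore $F_i(\xi+sD\xi)$ has degree at most $\deg F_i-m_i$ in $s$. We get at most $\sum(\deg F_i-m_i+1)=\trdeg\cz_D$ generators, and they must be algebraically independent.
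\end{proof}

\section{A near-derivation for which $\cz_D$ does not lift}\label{sect:counter}
We construct an invariant of degree $5$ of an ideal $\ka$ in a Lie algebra $\el$. Its natural lift involves elements of $\el$ outside $\ka$, and we show that this cannot be repaired. The idea of using quadratic elements to control the other lifts comes from \cite{r08}.

\subsection{The construction}
Let $\ah=(\gl_1\dotplus\gl_3)\ltimes\mathfrak{heis}_9$. Its basis consists of the matrix units $E_{00}$ and $E_{jl}$ $(1\le j,l\le3)$, the elements $p_j,q_j$ $(0\le j\le3)$, and a central element $z$, with
\[
 [E_{jl},p_m]=\delta_{lm}p_j,\quad [E_{jl},q_m]=-\delta_{jm}q_l,\quad [q_j,p_l]=\delta_{jl}z,\quad [p_j,p_l]=[q_j,q_l]=0 .
\]
Let $E=(E_{jl})_{j,l=1}^3$, $p=(p_1,p_2,p_3)^{\sf t}$, and $q=(q_1,q_2,q_3)$. Define $b^j,a_j\in\gS(\ah)$ by
\[
 b^j=zE_{jj}-p_jq_j,\qquad
 \det\begin{pmatrix}\lambda+E&p\\ q&z\end{pmatrix}=a_0\lambda^3+3a_1\lambda^2+3a_2\lambda+a_3 .
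\]
Then $a_0=z$ and $3a_1=b^1+b^2+b^3$. The determinant equals $z\det(\lambda+E-pq/z)$, and the elements $E_{jl}-p_jq_l/z$ Poisson-commute with $\mathfrak{heis}_9$. It follows that $a_0,\dots,a_3$ and $b^0$ are $\ah$-invariant.

Let $\el=\ah\dotplus\bar\ah$, where a bar marks the second copy. Define a character $\chi$ of $\el$ by $\chi(E_{jl})=\delta_{jl}$, $\chi(\bar E_{jl})=2\delta_{jl}$, and $\chi=0$ on both Heisenberg algebras. Set $\ka=\ker\chi$, so that $\dim\ka=37$. Then $\gS(\ka)$ is the kernel of the directional derivative $\partial_\chi$ on $\gS(\el)$. We have $\partial_\chi a_j=ja_{j-1}$ and $\partial_\chi b^0=z$, with an extra factor $2$ for the second copy. Hence
\[
 H=a_1-b^0,\qquad \bar H=\bar a_1-\bar b^0,\qquad
 F=8a_3\bar a_0-12a_2\bar a_1+6a_1\bar a_2-a_0\bar a_3
\]
belong to $\gS(\ka)^\ka$.

Let $R=\BC[w]/(w^5-1)$. Write $\ka_R=\ka\otimes R$, $\el_R=\el\otimes R$, and $x[r]=x\otimes w^r$. For $P\in\gS(\el)$, let $P[1]$ be its image under $x\mapsto x[1]$. Let $\te\subset\ka$ be the $7$-dimensional subalgebra of diagonal matrices. Our Lie algebra is
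\[
 \q=\te\ltimes\ka_R,\quad\text{where $x\in\te$ acts as }\ad x[0].
\]
It is isomorphic to the direct sum of $\te$ and five copies of $\ka$. Thus it is algebraic, of dimension $192$.

Write $\ka=\langle p_0,\bar p_0\rangle\oplus\ka'$, where the subalgebra $\ka'$ consists of the elements of $\ka$ with zero coordinates at $p_0$ and $\bar p_0$. Put
\[
 \q(0)=\te\oplus\langle p_0[0],\bar p_0[0]\rangle,\qquad \q(r)=\ka[r]\ \ (1\le r\le4),\qquad \q(5)=\ka'[5],
\]
and $\q(r)=0$ otherwise. Let $D$ act on $\q(r)$ as the scalar $r$. Since $\q(0)$ and $\q(5)$ are subalgebras, we have $[\q(r),\q(s)]\subset\q(r+s)\oplus\q(r+s-5)$ for all $r,s$. Therefore $[\ ,\,]''_D=-5[\ ,\,]'_D$, and $D$ is a semisimple near-derivation.

For $x\in\te$, the element $x-x[0]$ is central in $\q$. Applying $D$ gives $\te[0]\subset\cz_D$. The map $x\mapsto\frac15\sum_{r=1}^5x[r]$ embeds $\ka$ in $\q$ as a direct summand. The components of the images of $H,\bar H,F$ in the eigenspaces of $\widehat D$ lie in $\cz_D$. Thus $\cz_D$ contains $F[1]$, the elements
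\[
 H_m=\tfrac13(b^1_m+b^2_m+b^3_m)-b^0_m,\qquad
 b^j_m=\sum_{r+s=m}z[r]E_{jj}[s]-\sum_{r+s=m}p_j[r]q_j[s],
\]
and their analogues $\bar H_m$. Here $1\le r,s\le5$, except that $0\le r\le4$ in $p_0[r]$. In particular, $H_1=p_0[0]q_0[1]$ and
\[
 b^0_2=z[1]E_{00}[1]-p_0[1]q_0[1]-p_0[0]q_0[2],\qquad
 b^j_2=z[1]E_{jj}[1]-p_j[1]q_j[1]\quad(j\ge1).
\]
Theorem~B is a consequence of the following statement.

\begin{thm}\label{thm:no}
The elements of $\te[0]$ together with $H_1,H_2,\bar H_1,\bar H_2,F[1]$ do not have pairwise commuting lifts in $\gU(\q)$.
\end{thm}

The projection $\q\to\ka_R$ with $x\mapsto x[0]$ for $x\in\te$ is a homomorphism. So it suffices to exclude commuting lifts in $\gU(\ka_R)$. We use the standard fact that, for homogeneous $f$ and $g$,
\begin{equation}\label{eq:parity}
 \varpi^{-1}[\varpi f,\varpi g]=\{f,g\}+(\text{terms of degree}\le\deg f+\deg g-3).
\end{equation}
It holds because the principal anti-automorphism multiplies $\varpi f$ by $(-1)^{\deg f}$. The {\it type} of a monomial in $\gS(\el_R)$ is obtained by forgetting the powers of $w$ and all factors $z,\bar z$.

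\subsection{Lifts of the quadratic elements}
\begin{lm}\label{lm:rigid}
Suppose that the elements in Theorem~\ref{thm:no} have commuting lifts in $\gU(\ka_R)$. Then the lift $\tilde F$ of $F[1]$ commutes with $\varpi H_2$ and $\varpi\bar H_2$.
\end{lm}
\begin{proof}
Up to constants, the lift of $x\in\te[0]$ is $x$, and the quadratic lifts are $\varpi H_m+h_m$ and $\varpi\bar H_m+\bar h_m$ with $h_m,\bar h_m\in\ka_R$. These linear terms commute with $\te[0]$. The centraliser of $\te$ in $\ka$ is $\te\oplus\langle z,\bar z\rangle$. After dropping central terms, we may assume that $h_m,\bar h_m\in\te\otimes R$. It suffices to show that $h_2,\bar h_2\in\te[0]$. We treat $h_2$; the argument for $\bar h_2$ is the same. Write
\begin{equation}\label{eq:h}
 h_m=\sum_{j=0}^3(E_{jj}\otimes g_{mj}+\bar E_{jj}\otimes\bar g_{mj}),\quad\text{where}\quad
 \sum_{j=0}^3(g_{mj}+2\bar g_{mj})=0 .
\end{equation}
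The bracket $\{h_m,p_j[r]q_j[s]\}$ has type $p_jq_j$. It vanishes exactly when $g_{mj}\otimes1=1\otimes g_{mj}$ in $R\otimes R$, that is, when $g_{mj}\in\BC$.

(a) By \eqref{eq:parity}, we have $\{h_m,\bar H_n\}=\{\bar h_n,H_m\}$ for $m,n\in\{1,2\}$. The two sides involve different types, so both vanish. Taking $n=1$ and $n=2$, we see that all $\bar g_{mj}$ are constant.

(b) Likewise, $\{h_1,H_2\}=\{h_2,H_1\}$. The right side has type $p_0q_0$, so $g_{11},g_{12},g_{13}$ are constant. By \eqref{eq:h}, $g_{10}$ is constant too. Now the left side vanishes, and hence $g_{20}$ is constant. By \eqref{eq:h} again, $g_{21}+g_{22}+g_{23}$ is constant.

(c) Let $P$ be the component of degree $4$ of $\varpi^{-1}\tilde F$. By \eqref{eq:parity}, $\{H_2,P\}+\{h_2,F[1]\}=0$. Every monomial of $\{H_2,P\}$ has a factor $p_j[r]$ or $q_j[r]$. The part of $F[1]$ of type $E_{12}E_{21}E_{33}$ is $-8(z\bar zE_{12}E_{21}E_{33})[1]$, and $h_2$ preserves types. Therefore $\{h_2,E_{12}[1]E_{21}[1]\}=0$, which means that $g_{21}-g_{22}$ is constant. In the same way, $g_{22}-g_{23}$ is constant.

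Thus all coefficients of $h_2$ are constant.
\end{proof}

\subsection{A lift in $\gU(\el_R)$}
For $\sigma\in R^*$, put $\sigma_r=\sigma(w^r)$. The character $\chi\otimes\sigma$ of $\el_R$ defines derivations of $\gS(\el_R)$ and $\gU(\el_R)$ with $x[r]\mapsto\chi(x)\sigma_r$. We denote both by $\Theta_\sigma$. They are intertwined by $\varpi$, and $\Theta_\sigma$ annihilates $\gU(\ka_R)$.

\begin{lm}\label{lm:Q}
There is a lift $Q\in\gU(\el_R)$ of $F[1]$ that commutes with $\varpi H_2$ and $\varpi\bar H_2$ and satisfies $\Theta_\sigma Q=3\sigma_3\,z[1]\bar z[1]$ for all $\sigma$.
\end{lm}
\begin{proof}
Put $x(u)=\sum_{r\ge1}x[r]u^{r-1}$, and let $\cdet$ denote the column determinant. Talalaev's theorem says that the coefficients of $\cdet(\delta_{jl}\partial_u+E_{jl}(u))_{j,l=1}^4$ commute in $\gU(w\gl_4[w])$, see \cite{ta} and \cite[Theorem~3.1]{chm}. Consider the Lie algebra over $\BC[\varepsilon]$ with basis
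\[
 E_{jl},\quad p_j=\varepsilon E_{j4},\quad q_j=\varepsilon E_{4j},\quad z=\varepsilon^2E_{44}\qquad(1\le j,l\le3).
\]
At $\varepsilon=0$, these elements have the same brackets as in $\ah$. Multiply the last row and the last column of the matrix by $\varepsilon$, set $\varepsilon=0$, and pass to $R$. We conclude that all coefficients of the series $B_j(u)$ in
\[
 \mathcal D=\cdet\begin{pmatrix}\partial_u+E(u)&p(u)\\ q(u)&z(u)\end{pmatrix}
 =B_0\partial_u^3+3B_1\partial_u^2+3B_2\partial_u+B_3
\]
commute in $\gU(\el_R)$. (Similar determinants occur in \cite{mo}.) Here $B_j(0)$ is a lift of $a_j[1]$, and
\[
 B_0=z(u),\qquad 3B_1=z(u)\tr E(u)-q(u)p(u)+3z'(u).
\]
Let $s=\sum_{r\ge1}\sigma_ru^{r-1}$, and let $\psi$ be a series with $\psi'=s$. On each entry of the matrix, $\Theta_\sigma$ acts as the commutator $[\,\cdot\,,\psi]$. Hence $\Theta_\sigma\mathcal D=[\mathcal D,\psi]$, which gives $\Theta_\sigma B_0=0$ and
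\[
 \Theta_\sigma B_1=sB_0,\qquad \Theta_\sigma B_2=2sB_1+s'B_0,\qquad
 \Theta_\sigma B_3=3sB_2+3s'B_1+s''B_0 .
\]
Define
\[
 A_0=B_0,\quad A_1=B_1-\tfrac12B_0',\quad A_2=B_2-B_1'+\tfrac14B_0'',\quad
 A_3=B_3-\tfrac32B_2'+\tfrac34B_1''-\tfrac18B_0''' .
\]
Then $A_j(0)$ is again a lift of $a_j[1]$, and substitution yields
\[
 \Theta_\sigma A_0=0,\quad \Theta_\sigma A_1=sA_0,\quad \Theta_\sigma A_2=2sA_1,\quad
 \Theta_\sigma A_3=3sA_2+\tfrac14s''A_0 .
\]
The same formulae hold for the $\bar A_j$, with $2s$ in place of $s$. Put
\[
 Q=\bigl(8A_3\bar A_0-12A_2\bar A_1+6A_1\bar A_2-A_0\bar A_3\bigr)\big|_{u=0}.
\]
In $\Theta_\sigma Q$, the terms without $s''$ cancel. What remains is $(2-\frac12)s''(0)z[1]\bar z[1]=3\sigma_3z[1]\bar z[1]$.

Finally, $\varpi H_2$ differs from $A_1(0)-\varpi b^0_2$ by a multiple of the central element $z[2]$. The element $A_1(0)$ commutes with $Q$. So does $\varpi b_2^0$, because $Q$ does not involve $E_{00},p_0,q_0$. The same applies to $\varpi\bar H_2$.
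\end{proof}

\subsection{The obstruction}
\begin{lm}\label{lm:obstr}
There is no $C\in\gS^3(\el_R)$ such that $\{H_2,C\}=\{\bar H_2,C\}=0$ and $\Theta_\sigma C=\sigma_3\,z[1]\bar z[1]$ for all $\sigma$.
\end{lm}
\begin{proof}
Suppose that $C$ exists. Let $Z$ be the polynomial ring in all $z[r],\bar z[r]$, and $\mathbb K$ its fraction field. Fix $j\in\{0,1,2,3\}$. The monomials of types $E_{jj}$ and $p_jq_j$ span a Lie algebra $\mathfrak o_j$ over $Z$, which is free of rank $30$. Let $\pr_j:\gS(\el_R)\to\mathfrak o_j$ be the projection along the other types.

The bracket of a monomial with $b_2^i$ is a sum of monomials of the same type and of monomials in which one factor $E_{kl}$ is replaced by $p_kq_l$. Also, $\{b_2^i,\mathfrak o_j\}=0$ for $i\ne j$. Hence $\pr_j\{H_2,f\}=\{\pr_jH_2,\pr_jf\}$ for all $f$. Since $\cz_D$ is Poisson-commutative, we have $\{H_2,H_m\}=0$. It follows that $\pr_jC$ and all $b^j_m$ commute with $b^j_2$.

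We determine the centraliser of $b_2^j$ in $\mathbb K\otimes_Z\mathfrak o_j$. This Lie algebra acts on the $\mathbb K$-span of the $p_j[r]$, which we identify with $\mathbb K\otimes R$. Let $\zeta$ be the linear form on it with $\zeta(w^r)=z[r]$. Then $E_{jj}[r]$ acts by $f\mapsto w^rf$, and $p_j[r]q_j[s]$ acts by $f\mapsto\zeta(w^sf)w^r$. The matrix $(z[r+s])$ is invertible over $\mathbb K$. Hence we get a surjection onto $\gl_5(\mathbb K)$, whose kernel has dimension $5$. Under the specialisation $z[r]=1$ for all $r$, the operator of $b^j_2$ becomes
\[
 f\mapsto wf-f(1)w\quad(j\ge1),\qquad f\mapsto wf-f(1)(w+1)\quad(j=0).
\]
Its eigenvalues are the four primitive fifth roots of unity together with $0$ or $-1$, respectively. Thus the operator of $b^j_2$ has simple spectrum, and the centraliser has dimension at most $10$.

Exactly nine of the $b^j_m$ have a nonzero part of type $p_jq_j$, and these parts have no monomials in common. Together with $E_{jj}[0]$, these nine elements form a basis of the centraliser. Therefore
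\[
 \pr_jC=\beta E_{jj}[0]+\textstyle\sum_m\beta_mb^j_m .
\]
Comparing coefficients shows that $\beta_m\in Z$, and then that $\beta\in Z$. The same holds for the second copy.

The part of $\Theta_\sigma C$ lying in $Z$ comes only from the types $E_{jj}$ and $\bar E_{jj}$. Regard $\sigma_1,\dots,\sigma_5$ as variables. We have shown that $\sigma_3z[1]\bar z[1]$ belongs to the $Z$-module generated by
\[
 \sigma_5,\qquad \sum_{r+s=m}z[r]\sigma_s,\qquad \sum_{r+s=m}\bar z[r]\sigma_s\qquad(1\le r,s\le5).
\]
Let $\Lambda$ be the linear form that takes the values $1,-1,-1,1$ on the monomials
\[
 z[1]\bar z[1]\sigma_3,\qquad z[2]\bar z[1]\sigma_2,\qquad z[1]\bar z[2]\sigma_2,\qquad z[2]\bar z[2]\sigma_1
\]
and vanishes on all other monomials. Then $\Lambda$ vanishes on the above module, whereas $\Lambda(\sigma_3z[1]\bar z[1])=1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
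Suppose that commuting lifts exist in $\gU(\ka_R)$. By Lemmas~\ref{lm:rigid} and~\ref{lm:Q}, the element $Q-\tilde F$ has degree at most $4$ and commutes with $\varpi H_2$ and $\varpi\bar H_2$. Moreover, $\Theta_\sigma(Q-\tilde F)=3\sigma_3z[1]\bar z[1]$. Let $3C$ be the cubic component of $\varpi^{-1}(Q-\tilde F)$. Then $\Theta_\sigma C=\sigma_3z[1]\bar z[1]$, and \eqref{eq:parity} gives $\{H_2,C\}=\{\bar H_2,C\}=0$. This contradicts Lemma~\ref{lm:obstr}.
\end{proof}

\begin{cl}
The invariant $F$ of degree $5$ of the $37$-dimensional Lie algebra $\ka$ is not critical. Hence Theorem~\ref{thm:FF} does not extend to arbitrary Lie algebras.
\end{cl}
\begin{proof}
Otherwise the image of $F$ in $\gS(\q)$ is critical, because $\ka$ is a direct summand of $\q$. Lemma~\ref{lm:quadr} and Remark~\ref{rem:crit} then provide commuting lifts of all the elements in Theorem~\ref{thm:no}.
\end{proof}

\begin{rmk}
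We make no claim that the example is minimal. In particular, we do not know whether the invariants of degrees $3$ and $4$ are critical for every Lie algebra.
\end{rmk}

\end{document}
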